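\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\em Proof.}\ }{\hfill$\rule{1.2ex}{1.4ex}$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\tx}{\tilde x}
\newcommand{\px}{\partial_x}
\newcommand{\head}[1]{\medskip\noindent$\bullet$\quad{\bf #1}\quad}
\newcommand{\sub}[1]{\smallskip$\circ$\quad{\it #1}\quad}

\begin{document}
\title{\bf Sharp Global Well-posedness of the Fifth Order Kadomtsev-Petviashvili I Equation in Anisotropic Sobolev Spaces with Negative Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
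\maketitle

\begin{abstract}
We prove that the real valued fifth order Kadomtsev-Petviashvili I equation is globally well-posed for data of any size in $H^{s_1,s_2}(\R^2)$ whenever $s_1\ge-5/4$ and $s_2\ge0$, and that its flow is discontinuous when $s_1<-5/4$. Global well-posedness was previously known for $s_1>-4/7$.
\end{abstract}

\section{Introduction}

Let $\alpha\in\R$, and let $H^{s_1,s_2}$ be the space with norm $\|\langle\xi\rangle^{s_1}\langle\eta\rangle^{s_2}\hat\phi\|_{L^2(\R^2)}$. Answering a conjecture of Saut and Tzvetkov \cite{ST}, Li and Xiao \cite{LX} proved the following about the initial value problem (IVP) for the real valued fifth order Kadomtsev-Petviashvili I (KP-I) equation
\begin{equation}\label{kp}
\partial_tu+\alpha\px^3u+\px^5u+\px^{-1}\partial_y^2u+u\px u=0,\qquad u(0)=\phi .
\end{equation}

\noindent{\bf Li-Xiao's Theorem}\ {\it If $s_1,s_2\ge0$, then (\ref{kp}) is globally well-posed for $\phi\in H^{s_1,s_2}$ with $|\xi|^{-1}\hat\phi\in\mathcal S'$.}

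\medskip
The strongest global result below $L^2$ that we know of is in \cite{LYZ}.

\medskip
\noindent{\bf Li-Yan-Zhang's Theorem}\ {\it For $\alpha=0$ and $|\xi|^{-1}\hat\phi\in\mathcal S'$, the IVP (\ref{kp}) is locally well-posed in $H^{s_1,s_2}$ if $s_1>-9/8$, $s_2\ge0$, and globally well-posed in $H^{s_1,0}$ if $s_1>-4/7$.}

\medskip
Write $S(t)$ for the linear group. Here ``global well-posedness'' means two things. First, the integral equation for (\ref{kp}) has exactly one solution $u\in C(\R;H^{s_1,s_2})$ such that $u-S(t)\phi$ lies, on bounded intervals, in the Bourgain space $X^{-1}$ of Section 2. Second, $\phi\mapsto u$ is continuous into $C([-T,T];H^{s_1,s_2})$ for every $T$. The quadratic term is defined by continuous extension from smooth functions, and no condition on $|\xi|^{-1}\hat\phi$ is needed. We determine the exact range of $s_1$.

\begin{theorem}\label{main}
Let $\alpha\in\R$ and $s_2\ge0$.

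{\rm(i)} If $s_1\ge-5/4$, then (\ref{kp}) is globally well-posed for all real $\phi\in H^{s_1,s_2}$. Moreover, with $C=C(\alpha)$,
$$\|u(t)\|_{H^{-5/4,0}}\le C\big(2+|t|+\|\phi\|_{H^{-5/4,0}}\big)^C.$$

{\rm(ii)} If $s_1<-5/4$, there are $t_0>0$ and smooth real data $\phi_n\to0$ in $H^{s_1,s_2}$ whose solutions $u_n(t_0)$ do not tend to $0$ in $H^{s_1,s_2}$.
\end{theorem}

Three observations place the theorem and its proof in context.

\head{Observation 1} Global solutions in the energy space go back to \cite{ST}; see also \cite{CLM}. Below $L^2$, Guo, Huo and Fang \cite{GHF} obtained local solutions for $s_1\ge-3/4$, and Yan, Li, Huang and Duan \cite{YLHD} obtained global ones for $s_1>-6/23$. The index $-4/7$ also appears for the fifth order KP-II equation \cite{ILM}. The scaling index is $-2$. The preprint \cite{KSS} states local well-posedness in the whole subcritical range. For the spaces used here, that statement is not compatible with the explicit example behind Theorem \ref{main}(ii), and we do not use it.

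\head{Observation 2} The $I$-method of \cite{CKSTT} controls the mass below a large frequency $M$. After rescaling, this mass changes by $O(M^{-2})$ in unit time, and adding up these changes gives the index $-4/7$. To reach $-5/4$ one needs times longer than $M^{25/3}$. We reach $M^{17/2}$. The reason is that, in its own Galilean frame, a wave of high frequency overtakes every wave of low frequency. So it meets each portion of the low frequency mass only once. Counting the space-time cells in which it meets a concentration of that mass shows that the total change in time $T=M^{17/2}$ is about $M^{-2}T^{2/9}$, rather than $M^{-2}T$.

The count is a variant of the bilinear virial identities of Planchon and Vega \cite{PV}. Such identities were used for long time estimates of frequency localized solutions by Dodson \cite{Do} and by Ifrim and Tataru \cite{IT}.

\head{Observation 3} Resonant interactions are estimated by the nonlinear Loomis-Whitney inequality \cite{BCW,BHT,KS}, as in \cite{IKT,SS,KSS}. At $s_1=-5/4$ the interaction of two high frequencies with a low output is borderline. We bound the second Picard iterate without a logarithmic loss, and we show that it interacts only weakly with other waves, so that it can be subtracted. Part (ii) follows the scheme of Bejenaru and Tao \cite{BT}.

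\medskip
Sections 2 and 3 contain the linear and bilinear estimates. Section 4 proves the almost conservation law, and Section 5 proves Theorem \ref{main}.

\section{Linear Estimates}

Put $\LL=\partial_t+\alpha\px^3+\px^5+\px^{-1}\partial_y^2$. The {\it slope} of $\zeta=(\xi,\eta)$ is $\lambda=\eta/\xi$. The group $S(t)$ has symbol $e^{-it\omega}$, where
$$\omega=\xi^5-\alpha\xi^3+\eta^2/\xi,\qquad \nabla\omega=(5\xi^4-3\alpha\xi^2-\lambda^2,\,2\lambda).$$
The scaling $u^\rho=\rho^{-4}u(\rho^{-5}t,\rho^{-1}x,\rho^{-3}y)$ replaces $\alpha$ by $\rho^{-2}\alpha$, so we assume $|\alpha|\le1$. The Galilean change of variables $(x,y)\mapsto(x+\theta y-\theta^2t,\,y-2\theta t)$ preserves the equation and subtracts $\theta$ from all slopes.

We write $H^s=H^{s,0}$, $\|\cdot\|$ for the norm of $L^2(\R^2)$, and $\|\cdot\|_{L^2(I)}$ for that of $L^2(I\times\R^2)$. A small $\epsilon>0$ is fixed, on which implicit constants may depend, and $A^{a+}$ means $A^{a+C\epsilon}$ with $C$ absolute. An {\it average} is an integral against a measure of bounded total variation.

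Let $\psi$ be an even bump function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_{\le N}=\psi(\xi/N)$ and $P_N=P_{\le N}-P_{\le N/2}$. For dyadic $N\gg1$, a smooth partition of unity in $\lambda$ gives $P_N=\sum_\theta P_{N,\theta}$, where $\theta\in\frac{N^2}{100}\mathbb Z$ and $|\lambda-\theta|\le N^2/100$ on the support of $P_{N,\theta}$.

\head{Bourgain spaces} The {\it profile} of $u$ is $f(t)=S(-t)u(t)$, and the {\it modulation} $\sigma$ is its time frequency. For an interval $I$ of length $\tau$ set
$$[u]_I^2=\tau^{-2\epsilon}\int_I\int_I\frac{\|f(t)-f(t')\|^2}{|t-t'|^{2-2\epsilon}}\,dt\,dt',\qquad
\|u\|_{X(I)}^2=\tau^{-1}\|u\|_{L^2(I)}^2+[u]_I^2 .$$
This is the $H^{1/2-\epsilon}$ norm of the profile. Since $1/2-\epsilon<1/2$, it is equivalent to $\tau^{-1/2}\|\langle\tau\sigma\rangle^{1/2-\epsilon}\widehat{1_Iu}\|_{L^2}$, and sharp time cut-offs are bounded on $X(I)$. Let $Y(I)$ be the dual space for the pairing $\int_I\int uF$. The spaces $X^s$ and $Y^s$ carry the extra weight $\langle\xi\rangle^s$.

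We use some standard properties of $H^{1/2-\epsilon}$. First,
\begin{equation}\label{duh}
[u]_I+\sup_{t,t'\in I}\|f(t)-f(t')\|\lesssim\|\LL u\|_{Y(I)}\le\tau^{1/2}\|\LL u\|_{L^2(I)}.
\end{equation}
Second, if $I$ is cut into $n$ equal intervals $I'$, then
\begin{equation}\label{cut}
\begin{gathered}
\|u\|_{X(I)}^2\lesssim\sum\|u\|_{X(I')}^2,\qquad \sum[u]_{I'}^2\le n^{2\epsilon}[u]_I^2,\\
\sum\|F\|_{Y(I')}^2\lesssim\|F\|_{Y(I)}^2,\qquad\|F\|_{Y(I)}\lesssim n^\epsilon\sum\|F\|_{Y(I')}.
\end{gathered}
\end{equation}
Third, if $E_Iu$ is the free wave whose profile is the mean of $f$ on $I$, then $\|u-E_Iu\|_{X(I)}\lesssim[u]_I$.

\begin{prop}\label{str}
Let $z$ have modulation $|\sigma|\le L$. Then
$$\|z\|_{L^2_tL^\infty}\lesssim K^{3/4}L^{1/4}\|z\|_{L^2}\ \text{ if }|\xi|\le K,\qquad
\|z\|_{L^4}\lesssim K^{-1/4}L^{1/2}\|z\|_{L^2}\ \text{ if }|\xi|\sim K\gg1.$$
If $|I|=\tau\ge1$ and $|\alpha|\tau^{2/5}\le1$, then
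$$\|P_{\le K}H\|_{Y(I)}\lesssim(K\tau)^{3/4}\|H\|_{L^\infty_tL^1},\qquad
\|P_{\le K}\px H\|_{Y(I)}\lesssim\langle K\tau\rangle^{0+}(K\tau)^{1/2}\|H\|_{L^\infty_tL^1}.$$
\end{prop}

\begin{proof}
Compute the Gaussian integral in $\eta$. The kernel of $S(t)P_{\le K}$ is then $O(K^{3/2}|t|^{-1/2})$. For $K\gg1$, van der Corput's lemma shows that the kernel of $S(t)P_K$ is also $O((K|t|)^{-1})$; compare \cite{BS}. The $TT^*$ argument gives the first two estimates, the first by working on intervals of length $1/L$. The third follows from the first by duality.

For the last, rescale to $\tau=1$. The two kernel bounds give $\|S(t)P_K\phi\|_{L^2([0,1];L^\infty)}\lesssim K^{-1/2}\log K\,\|\phi\|$ for $K\gg1$. So for a piece of modulation $L\ge1$ we have both constants $K^{3/4}L^{1/4}$ and $K^{-1/2}L^{1/2}\log K$. A geometric mean gives $\|P_Kz\|_{L^2_tL^\infty}\lesssim K^{-1/2}\langle K\rangle^{0+}\|z\|_X$. For $K\lesssim1$ this follows from the first estimate. Dualize and sum in $K$.
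\end{proof}

\head{Frames and weights} A {\it frame} is a pair $(N,\theta)$ with $N\gg1$. It comes with
$$\tx=x+\theta y-\theta^2t-N^4t/8,\qquad \Theta=\px^{-1}\partial_y-\theta .$$
The velocity of a wave in the coordinate $\tx$ is $5\xi^4-3\alpha\xi^2-(\lambda-\theta)^2-N^4/8$. We call a function {\it fast} if its spectrum lies in $\{N/2.1\le|\xi|\le2.1N,\ |\lambda-\theta|\le N^2/50\}$, and {\it slow} if it lies in $\{|\xi|\le N/3\}$. Fast waves have velocity $\sim N^4$. Slow waves have velocity $\sim-N^4-(\lambda-\theta)^2$. The multiplications below move frequencies so little that functions which start in the range of $P_{N,\theta}$ or of $P_{\le N/8}$ remain fast or slow.

Fix a function $g\sim\langle x\rangle^{-2}$ on $\R$ with $|g^{(j)}|\lesssim_jg$, $\int g^2=1$ and spectrum in $[-\frac1{10},\frac1{10}]$. For example, convolve $\langle x\rangle^{-2}$ with a nonnegative band-limited Schwartz function. By Poisson summation, $\sum_kg(x-k)^n=c_n$ is constant for $n\le8$, and $c_2=1$.

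A {\it weight} of the frame is a function
$$W(t,\tx)=W^\circ(t,\cdot)*R^{-1}g^2(\cdot/R),\qquad R\ge N^4,$$
where $0\le W^\circ\le1$ and $W^\circ$ is nondecreasing in $t$. It is {\it fast} if $W^\circ$ is nondecreasing in $\tx$, and {\it slow} if $W^\circ$ is nonincreasing in $\tx$. Write $W'=\partial_{\tx}W$, and let $W_t$ be the derivative at fixed $\tx$, which may be a measure. Spatial translates of weights are weights. Since $W$ is band-limited, $N^4W'$ is an average of translates of $W$. Put
$$\EE_W(z)=\int_I\int\Big(W_t\,z^2+|W'|\big(N^4z^2+(\Theta z)^2\big)\Big).$$

\begin{prop}\label{vir}
Let $z$ and $W$ be both fast or both slow, and let $I=[t_0,t_1]$. Then $\|Wz\|_{X(I)}\lesssim\|z\|_{X(I)}$. If $z\in C(I;L^2)$ is real and $\LL z\in Y(I)$, then
\begin{equation}\label{virial}
\EE_W(z)\lesssim\|z(t_1)\|^2+\Big|\int_I\int Wz\,\LL z\Big|.
\end{equation}
\end{prop}

\begin{proof}
For smooth $z$ with spectrum away from $\xi=0$, integration by parts gives
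\begin{align*}
\frac d{dt}\int Wz^2&=\int W_tz^2+2\int Wz\,\LL z+\mathcal B_W(z,z),\\
\mathcal B_W(z,z)&=\int W'\Big(5z_{xx}^2-3\alpha z_x^2-(\Theta z)^2-\tfrac18N^4z^2\Big)+\int W'''(\alpha z^2-5z_x^2)+\int W^{(5)}z^2 .
\end{align*}
Here $|W'|$ is a positive superposition of translates of $g^2(\tx/R)$, and $|W^{(j+1)}|\lesssim R^{-j}|W'|$. Consider a multiplier of size $A$ whose kernel lives at scale $1/N$ in $\tx$. Its commutator with $g(\tx/R)$, applied to $z$, has norm $O(A(NR)^{-1}\|g(\tx/R)z\|)$. Apply this to $\px$, $\px^2$ and, in the fast case, $\Theta$. The velocity bounds above then give
$$\mathcal B_W(z,z)\gtrsim\int|W'|\big(N^4z^2+(\Theta z)^2\big).$$
This proves (\ref{virial}) for such $z$.

Let $\Pi$ be the projection onto fast, respectively slow, functions. We have just shown that $\Pi S(-t)W(t)S(t)\Pi$ is a nondecreasing family of operators between $0$ and $1$. By Naimark's dilation theorem it is a compression of an increasing family of orthogonal projections. By the spectral theorem, its boundedness on $H^{1/2-\epsilon}_t$ therefore reduces to that of the cut-offs $1_{t>a}$. This proves the first claim.

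General $z$ are reached by truncating in frequency. Applied to differences of truncations, (\ref{virial}) also defines $\Theta z$ in the weighted $L^2$ space.
\end{proof}

Given a frame and an interval $I$ of length $\tau\ge1$, we put
$$R=N^4\tau,\qquad g_k=g(\tx/R-k),\qquad b_\KK=c_8^{-1}\sum_{k\in\KK}g_k^8\quad(\KK\subset\mathbb Z).$$
Thus $0\le b_\KK\le1$ and $b_{\mathbb Z}=1$. For two frames with $N_1\sim N_2\sim N$ we put
$$d=1+|\theta_1-\theta_2|/N^2 .$$

\begin{prop}\label{loc}
{\rm(i)} Let $v$ be slow, and let $h(\tx)$ have spectrum in $[-1/R,1/R]$ and satisfy $|h^{(j)}|\lesssim_jR^{-j}g_k^2$ for $j\ge0$. Then $\|hv\|_{X(I)}\lesssim\|v\|_{X(I)}$, and for every $K>0$,
$$\|P_{\le K}(hv)\|_{X(I)}\lesssim\sup_I\|g_kv\|+R^{-1/2}\|g_k\Theta v\|_{L^2(I)}+\|P_{\le K}(h\LL v)\|_{Y(I)}.$$

{\rm(ii)} Let $z$ be fast for a second frame with $d\le N^{9/2}$. Then $g_kz$ remains fast for that frame, and $\sum_k\|g_kz\|_{X(I)}^2\lesssim d^2\|z\|_{X(I)}^2$.

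{\rm(iii)} Let $z$ be fast for the given frame. If $|B(\tx)|\le1$ and $B$ has spectrum of size $O(1/R)$, then $\|Bz\|_{X(I)}\lesssim\|z\|_{X(I)}$. With $n_k=\tau^{-1}\|g_kz\|_{L^2(I)}^2$ and any $a_k\ge0$,
\begin{gather*}
\tau\|[\LL,b_\KK]z\|_{L^2(I)}^2\lesssim\sum_{\KK}n_k,\qquad
\|b_\KK z\|_{X(I)}^2\lesssim\sum_{\KK}n_k+[z]_I^2,\\
\sum_ka_k\|g_kz\|_{X(I)}^2\lesssim\sum_ka_kn_k+(\sup_ka_k)[z]_I^2 .
\end{gather*}
\end{prop}

\begin{proof}
(i) Put $e(v)=R^{-1}\int g_k^2(N^4v^2+(\Theta v)^2)$. Polarizing the identity in the last proof gives $|\mathcal B_h(v,z)|\lesssim e(v)^{1/2}e(z)^{1/2}$ for slow $z$. Let $W$ be the slow weight with $W^\circ=1_{\tx<kR}$. Then $\mathcal B_W(z,z)\gtrsim e(z)$. So $CW\pm h$ generate monotone operator families, and the first claim follows as before.

By (\ref{virial}), a slow free wave satisfies $\int e(z)\,dt\lesssim\|z(0)\|^2$. Testing against such waves shows that, apart from the Duhamel integral of $h\LL v$, the profile of $hv$ changes by $O((\int_t^{t'}e(v))^{1/2})$ between $t$ and $t'$. This part contributes $O(\int_Ie(v))$ to $[\,\cdot\,]_I^2$. Now use (\ref{duh}).

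(ii) Multiplication by a function of $\tx$ with spectrum $O(1/R)$ moves the slope by $O(dN^{-3})$ and the modulation by $O(d^2N^4/R)=O(d^2/\tau)$. So its $L^2$ bounds pass to $X(I)$ with a loss of at most $d$. This gives (ii) and the first claim of (iii).

(iii) The function $\varphi=(\sum_\KK g_k^2)^{1/2}$ varies slowly at scale $R$, and $|b_\KK'|\lesssim\varphi/R$. In Galilean coordinates, the spatial part of $\LL$ acts on fast functions as a multiplier of size $N^5$ with kernel at scale $1/N$ in $\tx$. Hence $\|[\LL,b_\KK]z\|\lesssim N^4R^{-1}\|\varphi z\|$. The same holds with $g_k$ in place of both $b_\KK$ and $\varphi$. For the last two bounds, apply this and (\ref{duh}) to $E_Iz$, and apply (ii) and the first claim of (iii) to $z-E_Iz$.
\end{proof}

\section{Bilinear Estimates}

If $\zeta_1+\zeta_2+\zeta_3=0$, there is a number $p$ with $\lambda_1-\lambda_2=p\xi_3$, $\lambda_2-\lambda_3=p\xi_1$ and $\lambda_3-\lambda_1=p\xi_2$. Put $q=\frac52\sum\xi_j^2-3\alpha$ and $V_j=\nabla\omega(\zeta_j)$. A computation, easiest with $\lambda_3=0$, gives
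\begin{equation}\label{res}
\Omega:=\sum\omega(\zeta_j)=\xi_1\xi_2\xi_3(q-p^2),\qquad
\det(V_1-V_3,V_2-V_3)=2p\,\xi_1\xi_2\xi_3(p^2+5q+6\alpha).
\end{equation}
We quote the nonlinear Loomis-Whitney inequality in the global form of Kinoshita and Schippa \cite{KS}, written for graphs.

\begin{prop}{\rm\cite{KS}}\label{lw}
Let $h_1,h_2,h_3$ be smooth on the closures of bounded convex open sets $U_j\subset\R^2$. Suppose that $|\nabla h_j|\le C_0$, and that $|\det(\nabla h_1-\nabla h_3,\nabla h_2-\nabla h_3)|\ge\Delta>0$ on all of $U_1\times U_2\times U_3$. Then, for every $\sigma\in\R$,
$$\int_{\zeta_1+\zeta_2+\zeta_3=0}\delta_0\Big(\sum h_j(\zeta_j)-\sigma\Big)\prod|f_j(\zeta_j)|\le C\Delta^{-1/2}\prod\|f_j\|_{L^2(U_j)},$$
where $\delta_0$ is the Dirac mass and $C$ depends only on $C_0$.
\end{prop}

Let $d_0$ be a large constant.

\begin{prop}\label{tri}
Let $z_1,z_2$ be fast for frames $(N_1,\theta_1)$, $(N_2,\theta_2)$ with $N_1\sim N_2\sim N$, and let $|\xi_3|\lesssim K\lesssim N$ on the spectrum of $z_3$. If $z_j$ has modulation at most $L_j$, then
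$$\Big|\int z_1z_2z_3\Big|\lesssim\Gamma\prod L_j^{1/2}\|z_j\|_{L^2},$$
where we may take

{\rm(a)} $\Gamma=K^{1/2}N^{-1}L_2^{-1/2}$;

{\rm(b)} $\Gamma=d^{-2}K^{1/2}N^{-7/2}$ if $d\ge d_0$;

{\rm(c)} $\Gamma=(N^5K)^{-1/2}$ if $d\le d_0$ and $\kappa:=|\xi_3|+N^{-2}|\eta_3-\theta_1\xi_3|\sim K$.

\noindent Without modulation restrictions, and for $1\le|I|=\tau\le N^9$, we have $|\int_I\int z_1z_2z_3|\lesssim(Nd)^{0+}\Gamma\prod\|z_j\|_{X(I)}$, with $L_2=1/\tau$ in {\rm(a)}.
\end{prop}

\begin{proof}
We may take $\theta_1=0$. We use the usual Cauchy-Schwarz bound for a product. Suppose one component of the velocities of two factors differs by at least $D$, and one factor has width $\ell$ in the other frequency variable. Then the product has $L^2$ norm $\lesssim(\ell/D)^{1/2}\prod L_j^{1/2}\|z_j\|_{L^2}$.

\head{Situation 1 -- Bound (a)} Let $K\ll N$. Where $|\lambda_3|\le N^2$, the $x$-velocities of $z_1$ and $z_3$ differ by $\gtrsim N^4$, and $z_3$ has $\eta$-width $KN^2$. Elsewhere the $y$-velocities differ by $\gtrsim N^2$, and the $\xi$-width is $K$. So $z_1z_3$ obeys the product bound with constant $K^{1/2}N^{-1}$. For $|\xi_3|\sim N$ use the $L^4$ estimate of Proposition \ref{str}.

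\head{Situation 2 -- Bound (b)} Any two of the three slopes differ by $\gtrsim dN^2$. So, in the Galilean frame of $z_1$ or $z_2$, the $x$-velocity of that factor differs from the other two by $\gtrsim d^2N^4$, while its $\eta$-width is $N^3$. Every pair thus obeys the product bound with constant $d^{-1}N^{-1/2}$. By (\ref{res}), $\max L_j\gtrsim|\Omega|\gtrsim d^2N^6/K$. Put the factor with the largest $L_j$ in $L^2$.

\head{Situation 3 -- Bound (c)} By Situation 1 and the $L^4$ estimate, every pair obeys the product bound with constant $N^{-1/2}$. This suffices if $\max L_j\gtrsim N^4K$.

Otherwise $|\Omega|\ll N^4K$. We have $\kappa\lesssim|\xi_3|(1+|p|/N)$, so $|p|\gg N$ would give $|\Omega|\gtrsim N^4\kappa$. Hence $|\xi_3|\sim K$, and then $|p|\sim N$ by (\ref{res}). Cut $z_1,z_2$ into pieces of size $cK\times cNK$ in $(\xi,\lambda)$, and cut $z_3$ into $O(1)$ pieces of size $cK\times cN^2$. Each piece of $z_1$ interacts with $O(1)$ pieces of $z_2$, and conversely.

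On an interacting triple of pieces, $V_1-V_2=(O(N^3K),O(NK))$ and $V_3-V_1=(O(N^4),O(N^2))$, and both vary by $O(c)$ times these sizes. So the determinant in (\ref{res}) has size $N^5K$ on the whole product of the pieces. Rescale $(\xi,\eta,\omega)$ by $(N,N^3,N^5)$. Proposition \ref{lw} applies with $\Delta\sim K/N$, and for fixed modulations it gives the constant $N^{-3}(N/K)^{1/2}$. Integrate in the modulations.

\medskip
Finally, Proposition \ref{str}, H\"older's inequality and Bernstein's inequality in $t$ give the crude bound
\begin{equation}\label{crude}
\Big|\int z_1z_2z_3\Big|\lesssim K^{3/4}\prod L_j^{1/4}\|z_j\|_{L^2}
\end{equation}
for any three functions, one of which has $|\xi|\le K$. Decompose $1_Iz_j$ into dyadic modulations $L_j\ge1/\tau$. The geometric mean of the two bounds, with weight $8\epsilon$ on (\ref{crude}), is summable and gives the last assertion.
\end{proof}

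If $|\xi_3|\sim K$, then summing over $\kappa\gtrsim K$ shows that for every $d$ we may take
\begin{equation}\label{gam}
\Gamma=d^{-2}\min\big\{(N^5K)^{-1/2},\ K^{1/2}N^{-1}\tau^{1/2}\big\}.
\end{equation}
Sum over $\theta_1,\theta_2$ by Schur's test, sum over the dyadic frequencies below $1$, and use (\ref{crude}) when $N\lesssim1$. This proves the next theorem, in which $u_N=P_Nu$ for $N\ge2$ and $u_1=P_{\le1}u$.

\begin{theorem}\label{bil}
Let $1\le K\lesssim N\sim N'$ and $|I|\sim1$. Then
\begin{align*}
\|\px(u_Nv_K)_{N'}\|_{Y(I)}&\lesssim N^{-3/4+}K^{-5/4}\|u_N\|_{X(I)}\|v_K\|_{X(I)},\\
\|\px(u_Nv_{N'})_K\|_{Y(I)}&\lesssim K^{1/2}N^{-5/2+}\|u_N\|_{X(I)}\|v_{N'}\|_{X(I)}.
\end{align*}
For $N\gg1$ these hold whenever $1\le|I|\le N^9$, provided that $K\ge2$ in the first.
\end{theorem}

Dyadic summation gives, for $|I|\sim1$,
\begin{equation}\label{smooth}
\|\px(uv)\|_{Y^{-1}}\lesssim\|u\|_{X^{-5/4}}\|v\|_{X^{-1}},\qquad
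\|\px(u^2)\|_Y\lesssim\sup_{K\ge1}K^{-1}\|u_K\|_X^2 .
\end{equation}
The first bound gains a factor $H^{-1/5}$ when one of the three frequencies is at least $H$.

Fix a small $\delta>0$, and take $\epsilon\ll\delta$. Let $\iota(\xi)$ be smooth, even and nonincreasing in $|\xi|$, equal to $1$ for $|\xi|\le1$ and to $|\xi|^{-5/4+\delta}$ for $|\xi|\ge2$. Let $\II$ be the multiplier $\iota(\xi/M)$, and put $\iota_N=\iota(N/M)$. Theorem \ref{bil} also gives
\begin{align}
\|\II\px(uv)\|_{Y(I)}&\lesssim\|\II u\|_{X(I)}\|\II v\|_{X(I)}&&\text{if }|I|\sim1,\label{Ibil}\\
\|\II\px(uv)\|_{Y(I)}&\lesssim M^{-2+}\|\II u\|_{X(I)}\|\II v\|_{X(I)}&&\text{if $u,v$ have }|\xi|\gtrsim M\gg1,\ 1\le|I|\le M^{17/2}.\label{HH}
\end{align}
Both remain true with $\II$ omitted.

The endpoint requires a closer look at the second iterate
$$Z(\phi_1,\phi_2)(t)=\int_0^tS(t-t')\px\big(S(t')\phi_1\,S(t')\phi_2\big)\,dt'.$$

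\begin{theorem}\label{iter}
Let $\|\phi_j\|_{H^{-5/4}}\le1$, let $Z=Z(\phi_1,\phi_2)$, and let $I\subset[0,T]$ be a unit interval.

{\rm(i)} $Z\in C(I;H^{-1})$ and $\sup_I\|Z\|_{H^{-1}}+\|Z\|_{X^{-1}(I)}\lesssim T$.

{\rm(ii)} If $|\xi|\ge N_*\gg1$ on the spectrum of $\phi_1$, then $\|\px(ZG)\|_{Y^{-1}(I)}\lesssim TN_*^{-1/5000}\|G\|_{X^{-5/4}(I)}$.
\end{theorem}

\begin{proof}
For (i) we may take $I=[0,1]$, by restarting at integer times. Continuity will follow by density. By Theorem \ref{bil}, we need only consider the output $Z_K$ at $|\xi|\sim K\in2^{\mathbb Z}$ of two inputs at $|\xi|\sim N\gg\max(1,K)$. Normalize the inputs in $L^2$ and put $\Gamma=(N^5K)^{-1/2}$. It suffices to prove
$$[Z_K]_I+\sup_t\|Z_K(t)\|\lesssim K\Gamma,$$
since $\sum_KK^{1/2}\langle K\rangle^{-1}<\infty$ and the sum in $N$ is handled by the Cauchy-Schwarz inequality.

\head{Situation 1 -- The seminorm} Apply Proposition \ref{tri}(b),(c) with $L_1,L_2\to0$, and sum over $\theta_1,\theta_2$. It follows that the part of $P_K(S(t)\phi_1\,S(t)\phi_2)$ with modulation at most $L$ has $L^2$ norm $\lesssim L^{1/2}\Gamma$. By Plancherel's theorem, the profile $f$ of $Z_K$ satisfies $\int_\R\|f(t+h)-f(t)\|^2dt\lesssim|h|K^2\Gamma^2$. Hence $[Z_K]_I\lesssim K\Gamma$.

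By duality, it remains to bound by $\Gamma\prod\|f_j\|$ the trilinear form in $f_1,f_2,f_3$ with multiplier $\int_0^te^{-it'\Omega}dt'$. Split this multiplier with $\psi(\Omega/L_*)$, where $L_*=N^3K^2$.

\head{Situation 2 -- Large resonance} Let $L\ge L_*$ and $|\Omega|\le2L$, and put $\Lambda=L/(N^2K)\ge NK$. By (\ref{res}),
$$|\lambda_1-\lambda_2|\lesssim\Lambda,\qquad|\lambda_3-\lambda_1|=\sqrt q\,|\xi_2|+O(\Lambda).$$
Cut $f_1,f_2$ into pieces of size $K\times\Lambda$ in $(\xi,\lambda)$. Each piece of $f_1$ interacts with $O(1)$ pieces of $f_2$, and conversely. For each such pair, $\lambda_3$ lies in two intervals of length $O(\Lambda)$, so $\zeta_3$ lies in a set of measure $O(K^2\Lambda)$. The region $|\Omega|\sim L$ therefore contributes $L^{-1}(K^2\Lambda)^{1/2}=\Gamma(L_*/L)^{1/2}$, which is summable in $L$.

\head{Situation 3 -- Small resonance} Use the same pieces with $L=L_*$, and make a Galilean change so that $|\lambda_3|\lesssim NK$. Then $|\eta_3|\lesssim NK^2$. By orthogonality we may also confine $\eta_1,\eta_2$ to intervals of length $NK^2$. On these boxes $\partial_\xi\omega=O(N^3K)$ and $\partial_\eta\omega=O(N^2)$.

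Rescale $(\xi,\eta,\omega)$ by $(K,NK^2,L_*)$, which produces the factor $\Gamma$. The new phases $h_j$ have bounded derivatives of all positive orders, and the determinant in (\ref{res}) has size $1$. Cut the boxes into balls of a small fixed radius $\gamma$. The three velocities are then within $O(\gamma)$ of bounded vectors $V_j$ with $|V_i-V_j|\gtrsim1$, and Proposition \ref{lw} applies on the doubled balls.

Let $u_j(t)$ be the corresponding free waves, with $\|u_j(0)\|=1$. The multiplier is an average of the multipliers $\int_a^{a'}e^{-it\Omega}dt$, so we must bound $\int_a^{a'}\int u_1u_2u_3$. Decompose $1_{[a,a']}$ dyadically towards both ends. Pieces of bounded length are handled by Bernstein's inequality, and any single smooth bump by Proposition \ref{lw}. After a time translation, it remains to prove
\begin{equation}\label{whit}
\sum_{r\ge1\ {\rm dyadic}}\Big|\int\varphi(t/r)\int u_1u_2u_3\Big|\lesssim1
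\end{equation}
for a bump function $\varphi$ supported in $1\le|t|\le4$.

Fix $r$. Cut each $u_j(0)$ into its restrictions to the squares $Q$ of a grid of side $\gamma r$, and follow this by a smooth frequency cut-off to the doubled ball. By non-stationary phase, the wave from $Q$ is $O_n((r+{\rm dist})^{-n})$ outside the $O(\gamma r)$-neighbourhood of $Q+tV_j$. So, up to a total error $O(1/r)$, only triples $Q_1,Q_2,Q_3$ at mutual distances $\sim r$ contribute. Let $\nu$ be the measure with density $\sum|u_j(0)|^2$. By Proposition \ref{lw}, a triple contributes $\lesssim\prod\nu(Q_j)^{1/2}$.

Label the triple so that $\nu(3Q_1)$ is the largest of the $\nu(3Q_j)$. The product is then at most $\nu(3Q_1)^{1/2}\nu(Q_2\cup Q_3)$. For $x\in Q_2\cup Q_3$, the ball $B(x,\gamma r)$ is disjoint from $3Q_1$ and has no larger measure, and both lie in $B(x,Cr)$. Hence
$$\nu(3Q_1)^{1/2}\lesssim\nu(B(x,Cr))^{1/2}-\nu(B(x,\gamma r))^{1/2}.$$
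Each $x$ occurs in $O(1)$ triples for each $r$, and the right side telescopes in $r$. Integrating against $d\nu(x)$ proves (\ref{whit}), and with it (i).

\head{Situation 4 -- Part (ii)} It suffices to gain $N^{-1/5000}$ for $Z_N=Z(P_N\phi_1,\phi_2)$ with $N\ge N_*$. Put $H=N^{1/1000}$ and $a=N^{1/20}$. If one of the three frequencies exceeds $H$, use (i) and the gain in (\ref{smooth}).

Otherwise we lose $H^{9/4}$ and estimate $\int_I\int Z_Nz_1z_2$, where $\|z_j\|_X\le1$ and all frequencies satisfy $|\xi|\le2H$. This part of $Z_N$ is $O(HT)$ in $X$. By (\ref{crude}), the parts in which some $|\xi|\le1/a$ or some modulation exceeds $a$ contribute $O(TH^{7/4}a^{-1/5})$, which is enough. In what remains $|\Omega|\lesssim a$, so by (\ref{res}) the three slopes differ by $O(a^3)$. Decompose into slope intervals of length $a^3$. It is then enough to bound $\widehat{Z_N}(t)$ in $L^1$ on each region $\{1/a\le|\xi|\le2H,\ |\lambda-\lambda_0|\le a^3\}$.

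For the interaction that produces $Z_N$, we have $\Omega=\xi_1\xi_3\xi_2^{-1}\big(q\xi_2^2-(\lambda_3-\lambda_1)^2\big)$. With $\zeta_1$ and $\lambda_3$ fixed, the bracket has $\xi_3$-derivative of size $N^3$. Therefore
$$\int\min(T,|\Omega|^{-1})\,d\xi_3\lesssim aN^{-3}\log(NT),$$
and the same holds with $\zeta_2$ fixed. Since $d\zeta_3=|\xi_3|\,d\xi_3\,d\lambda_3$, Schur's test bounds the $L^1$ norm by $H^2a^4N^{-3}\log(NT)\,N^{5/2}\lesssim TN^{-1/4}$. Smooth modulation cut-offs preserve this bound, and (ii) follows.
\end{proof}

\section{Long Time Estimates}

\begin{theorem}\label{long}
There are $M_0$ and $\epsilon_0>0$ with the following property. Let $M\ge M_0$ be dyadic, $|\alpha|\le M^{-3}$ and $1\le T\le M^{17/2}$. Let $u$ be a real solution of $\LL u+u\px u=\FF$ on $[0,T]$. Suppose that, for each $I\subset[0,T]$ with $1\le|I|\le2$,
\begin{equation}\label{hyp}
\|\II u\|_{X(I)}+\|\II u\|_{C(I;L^2)}\le\epsilon_0,\qquad\|\II\FF\|_{Y(I)}\le\epsilon_0M^{-20}.
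\end{equation}
Then $\big|\,\|\II u(T)\|^2-\|\II u(0)\|^2\big|\le M^{-1/10}$.
\end{theorem}

\begin{proof}
Put $J=M^{17/9}$ and $u_{N,\theta}=P_{N,\theta}u$. With the supremum taken over the fast weights of $(N,\theta)$ on $[0,T]$, define
$$\beta_{N,\theta}^2=\sup_W\EE_W(u_{N,\theta}),\qquad A_{N,\theta}^2=\beta_{N,\theta}^2+J^{-1}\|u_{N,\theta}\|_{X([0,T])}^2 .$$
The weight $t/T$ shows that $T^{-1}\|u_{N,\theta}\|_{L^2([0,T])}^2\le\beta_{N,\theta}^2$. We prove by induction on $M\gg1$ that the hypotheses imply
\begin{equation}\label{ind}
\EE_W(P_{\le M}u)\le1\ \text{ for all slow weights with }N\ge8M,\qquad
\sum_{N\ge M}\sum_\theta\iota_N^2A_{N,\theta}^2\le1 .
\end{equation}
The theorem will be a by-product of the inductive step. By (\ref{cut}), (\ref{virial}) and (\ref{Ibil}), both quantities in (\ref{ind}) are $O(T\epsilon_0^2)$. So they are finite, and (\ref{ind}) holds for $M<M_0$ if $\epsilon_0$ is chosen small after $M_0$. The constants below do not depend on $M_0$ or $\epsilon_0$.

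Let $M\ge M_0$ and $M'=2^{-12}M$. Put
$$v_j=P_{\le8^jM'}u\quad(j=0,1,2),\qquad v=v_0,\qquad w=u-v .$$
The hypotheses at level $M$ imply those at the levels $M'$ and $64M'$, once $[0,T]$ is cut into boundedly many equal parts. By induction,
\begin{equation}\label{ih}
\EE_W(v_2)\lesssim1\ \ (N\ge M/8),\qquad\sum_{N\ge M'}\sum_\theta\iota_N^2A_{N,\theta}^2\lesssim1,\qquad\|\II w\|_{X([0,T])}^2\lesssim J .
\end{equation}
A {\it scale} is a number $\tau=2^{-j}T\ge1$, and $\tau_0$ is the smallest scale. At scale $\tau$, the letter $I$ runs over the dyadic subintervals of $[0,T]$ of length $\tau$.

\head{Step 1 -- High frequencies} By (\ref{HH}), (\ref{hyp}) and (\ref{ih}),
\begin{equation}\label{force}
\|\II\px(w^2)\|_{Y([0,T])}+\|\II\FF\|_{Y([0,T])}\lesssim M^{-2+}J\le1 .
\end{equation}
The same bound holds for a product of any two bounded multipliers of $w$.

Next, partition $[0,T]$ into the maximal dyadic intervals for which $[\II w]_I\le1$ or $|I|=\tau_0$. On each of them $\|\II w\|_{X(I)}\lesssim1$. Their parents satisfy $[\II w]_I>1$, so by (\ref{cut}) there are $O(M^{0+}J)$ of them. Applying (\ref{HH}) on each one, we obtain
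\begin{equation}\label{HHH}
\sum_{I\text{ in the partition}}\|\II w\|_{X(I)}\|\II\px(w^2)\|_{Y(I)}\lesssim M^{-2+}J .
\end{equation}
The same holds with $\II w$ replaced by $P_{\le M}w$ or $\II w$ and $\II\px(w^2)$ replaced by the derivative of its square.

\head{Step 2 -- Cells} For $j=0,1$ we have
$$\LL v_j=-\tfrac12P_{\le8^jM'}\px(v_{j+1}^2)+f_j,\qquad\|f_j\|_{Y([0,T])}\lesssim1 .$$
Indeed, in $P_{\le8^jM'}((u-v_{j+1})(u+v_{j+1}))$ both factors have $|\xi|\ge6M'$, so Step 1 applies.

Fix a frame with $N\ge M/8$ and a scale $\tau\le M^7$. A {\it cell} is a pair $(I,k)$, and its size $m=m_{I,k}$ is given by
$$m_{I,k}^2=\sup_I\|g_kv_2\|^2+R^{-1}\|g_k\Theta v_2\|_{L^2(I)}^2+\|f_0\|_{Y(I)}^2+\|f_1\|_{Y(I)}^2 .$$

\sub{Counting.} A {\it chain} is a sequence of cells in which both $I$ and $k$ increase strictly. Given a chain, take $W^\circ=1_{\tx<\gamma(t)}$ with $\gamma$ a nondecreasing step function. On the interval of a cell $(I,k)$ of the chain, let $\gamma$ jump from $kR$ to $(k+1)R$ at a time where $\|g_kv_2\|$ is largest. Then (\ref{ih}) and (\ref{cut}) show that $\sum m^2\lesssim1$ along every chain. In particular $m\lesssim1$.

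Number the intervals $I_0,I_1,\dots$. Let $\Phi(j,k)$ be the supremum of $\sum m^2$ over chains of cells $(I_{j'},k')$ with $j'<j$ and $k'<k$. Then $\Phi$ is bounded and nondecreasing in each variable, and $\Phi(j+1,k+1)\ge\Phi(j,k)+m_{I_j,k}^2$. Let $W^\circ$ equal $c\,\Phi(j,k)$ at the left end of $I_j$ for $kR\le\tx<(k+1)R$, and let it be affine in $t$ on each $I_j$. This gives a fast weight with $\tau(W_t+N^4W')\gtrsim\sum_km_{I,k}^2g_k^2$ on each $I$. Consequently
\begin{equation}\label{bv}
\sum_{I,k}m_{I,k}^2\,\tau^{-1}\|g_ku_{N,\theta}\|_{L^2(I)}^2\lesssim\beta_{N,\theta}^2 .
\end{equation}
Given $\mu>0$, call a cell {\it bad} if $m>\mu$ and {\it good} otherwise. On each $I$, let $b=b_\KK$, where $\KK$ is the set of bad $k$. By (\ref{bv}), Proposition \ref{loc}(iii) and (\ref{cut}),
\begin{equation}\label{bad}
\sum_I\|b\,u_{N,\theta}\|_{X(I)}^2\lesssim(\mu^{-2}+M^{0+}J)A_{N,\theta}^2 .
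\end{equation}

\sub{The low frequencies in a cell.} We claim that, for $n\in\{2,6\}$, $j\in\{0,1\}$ and all $K>0$,
\begin{align}
\|P_{\le K}(g_k^nv_j)\|_{X(I)}&\lesssim m+M^{0+}(K\tau)^{1/2}m^2,\label{one}\\
\|g_k^4v\|_{X(I)}&\lesssim M^{0+}m(1+\tau^{2/5}m)^3.\label{two}
\end{align}
The projections $P_{\le8^jM'}$ are averages of translations with rapidly decaying kernels. A translation by $h$ in $\tx$ multiplies $m$ by at most $C\langle h\rangle^2$. So $m$ also controls the corresponding norms of $v_0$ and $v_1$.

Apply Proposition \ref{loc}(i) with $h=g_k^n$, and let $P=P_{\le8^jM'}$. The term $g_k^nf_j$ contributes $O(m)$. Write
$$g_k^nP\px(v_{j+1}^2)=\px\big(g_k^nP(v_{j+1}^2)\big)-(g_k^n)'P(v_{j+1}^2).$$
Since $\|g_k^2P(v_{j+1}^2)\|_{L^1}\lesssim m^2$, Proposition \ref{str} bounds the two terms by $M^{0+}(K\tau)^{1/2}m^2$ and $R^{-1}(M\tau)^{3/4}m^2\lesssim m$. This proves (\ref{one}).

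For (\ref{two}) take $n=4$ and $j=0$. Now $g_k^4P(v_1^2)$ is an average of squares $(g_k^2\tilde v_1)^2$, where $\tilde v_1$ is a translate of $v_1$. Rescale $I$ to unit length. This multiplies $L^2$ norms and $\alpha$ by $\tau^{2/5}$, and $|\alpha|\tau^{2/5}\le1$. With $m'=\tau^{2/5}m$, (\ref{one}) becomes $\|P_{\le K}(g_k^2v_1)\|_X\lesssim M^{0+}K^{1/2}(m'+m'^2)$ for $K\ge1$. The second bound in (\ref{smooth}) now gives (\ref{two}).

\head{Step 3 -- The trilinear estimate on $[0,T]$} For $i=1,2$, let $z_i$ be a spatial translate of $W_iu_{N_i,\theta_i}$. Here $W_i$ is a fast weight of $(N_i,\theta_i)$, and $N_1\sim N_2\sim N$ with $N_i\ge M/8$. Let $G$ be a translate of $W_3v$, where $W_3$ is a slow weight of any frame whose frequency is at least $8M$. We claim that
\begin{equation}\label{key}
\Big|\int_0^T\!\!\int z_1z_2\,\DD G\Big|\lesssim N^{0+}d^{-1-\epsilon}\,\Gamma J\,A_{N_1,\theta_1}A_{N_2,\theta_2}
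\end{equation}
in each of the following cases:
$$\begin{array}{ll}
\Gamma=M^{1/2}N^{-5/2}:&\DD=\px,\quad\text{or }\DD=N^{-4},\quad\text{or }\DD=N\text{ and }d\ge d_0;\\[2pt]
\Gamma=N^{-2}:&\DD=N^{-2}(\partial_y-\theta_1\px)\text{ and }d\le d_0 .
\end{array}$$
The bounds we have for each factor are invariant under translating that factor alone, so we ignore the translations. Sum (\ref{gam}) over $K\lesssim M$ in the first two cases, and use Proposition \ref{tri}(b) and (c) in the other two. For any two fast functions, any $G$ with $|\xi|\lesssim M$ and $1\le|I|\le T$, we get
\begin{equation}\label{cell}
\Big|\int_I\int z_1z_2\,\DD G\Big|\lesssim(Nd)^{0+}d^{-2}\,\Gamma\,\|z_1\|_{X(I)}\|z_2\|_{X(I)}\|G\|_{X(I)} .
\end{equation}

If $d>N^{9/2}$, apply this with $I=[0,T]$. We have $\|z_i\|_X\lesssim J^{1/2}A_{N_i,\theta_i}$ and $\|G\|_X\lesssim T^{1/2}\lesssim d^{17/18}$, so (\ref{key}) follows.

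Now let $d\le N^{9/2}$, and let $\tau_*$ be the largest scale not exceeding $M^{85/18}$. For $\tau_0<\tau\le\tau_*$, let $b^i_\tau$ be the cut-off to the bad cells of the $i$-th frame with $\mu=\tau^{-2/5}$. At scale $\tau_0$ declare all cells good, so that $b^i_{\tau_0}=0$. Put $B^i_\tau=\prod_{\tau<\tau'\le\tau_*}b^i_{\tau'}$. Telescoping gives
$$1=\sum_{\tau\le\tau_*}B^1_\tau B^2_\tau\big((1-b^1_\tau)+b^1_\tau(1-b^2_\tau)\big).$$
Insert this in the integral. On an interval $I$ of length $\tau$, the first term gives
$$c_8^{-1}\sum_{k\text{ good}}\int_I\int(g_kB^1_\tau z_1)(g_kB^2_\tau z_2)\,g_k^6\DD G,$$
where $g_k$ belongs to the first frame. In a good cell, (\ref{two}) and Propositions \ref{vir} and \ref{loc}(i) give $\|g_k^6G\|_{X(I)}\lesssim M^{0+}\tau^{-2/5}$. The same bound holds for $N^4[\DD,g_k^6]G$, to which the case $\DD=N^{-4}$ applies. By (\ref{cell}), the Cauchy-Schwarz inequality in $k$ and Proposition \ref{loc}(ii), the sum is
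$$\lesssim N^{0+}d^{-1}\,\Gamma\,\tau^{-2/5}\,\|B^1_\tau z_1\|_{X(I)}\|B^2_\tau z_2\|_{X(I)} .$$
The second term is treated in the same way in the second frame, after $b^1_\tau$ is removed by Proposition \ref{loc}(iii).

For $\tau<\tau_*$, the function $B^i_\tau$ is $b^i_{2\tau}$ times a function of $\tx$ that is bounded by $1$ and has spectrum $O(1/R)$. So Propositions \ref{vir} and \ref{loc}(iii) and the bound (\ref{bad}) give
$$\sum_I\|B^i_\tau z_i\|_{X(I)}^2\lesssim(\tau^{4/5}+M^{0+}J)A_{N_i,\theta_i}^2 .$$
For $\tau=\tau_*$ the same holds with $T/\tau_*$ in place of $\tau^{4/5}$. Since $\tau_*^{2/5}+T\tau_*^{-7/5}\lesssim J$, summation over $I$ and $\tau$ proves (\ref{key}). Sums of (\ref{key}) over $\theta_1,\theta_2$ are controlled by Schur's test.

\head{Step 4 -- The virial bounds and the mass} Throughout this step the term $\FF$ contributes $O(TM^{-20})$, and we omit it.

\sub{Fast waves.} Let $N\ge M$, $P=P_{N,\theta}$ and $z=Pu$, and let $W$ be a fast weight. Then
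$$-\LL z=\px(vz)+\px[P,v]w+\tfrac12P\px(w^2),$$
and we estimate $\int\!\int Wz\,\LL z$. The first term gives $\frac12\int\!\int(Wz\,z\,\px v-W'z\,z\,v)$, which is covered by (\ref{key}) with $\DD=\px$ and $\DD=N^{-4}$.

In the second term, only the pieces $u_{N',\theta'}$ of $w$ with $N/4\le N'\le4N$ matter, and $N^{-1}\px(Wz)$ is an average of translates of $Wz$. If $d>d_0$, then $Pu_{N',\theta'}=0$, and we use (\ref{key}) with $\DD=N$. If $d\le d_0$, we note that in Galilean coordinates the kernel of $P$ lives at scale $N^{-1}\times N^{-3}$. By the fundamental theorem of calculus, $N[P,v]u_{N',\theta'}$ is then an average of products of a translate of $u_{N',\theta'}$ with a translate of $\px v$ or of $N^{-2}(\partial_y-\theta\px)v$. So (\ref{key}) applies again.

The third term, summed over $N$ and $\theta$ with the factors $\iota_N^2$, is bounded by (\ref{HHH}) and Proposition \ref{vir}. Altogether, (\ref{virial}) and (\ref{ih}) give
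\begin{equation}\label{beta}
\sum_{N\ge M}\sum_\theta\iota_N^2\beta_{N,\theta}^2\lesssim\epsilon_0^2+M^{-2+}J=\epsilon_0^2+M^{-1/9+}.
\end{equation}

\sub{Slow waves and the mass.} We treat two cases together. Either $\PP=P_{\le M}$ and $W$ is a slow weight of a frame with $N\ge8M$, or $\PP=\II$ and $W=1$. With $U=\PP u$,
$$-2\LL U=\px(U^2)+2\px[\PP,v]w+\px\big(\PP(w^2)-(\PP w)^2\big).$$
We test this against $WU$.

The first term gives $-\frac23\int\!\int W'U^3$, which vanishes if $W=1$. Otherwise let $\tilde g$ be a translate of $g(\tx/R)$. In Galilean coordinates $\partial_yU=\px\Theta U$, so the inequalities of Bernstein and Agmon give $\|\tilde gU\|_{L^\infty}^2\lesssim N^2\|\tilde gU\|\,\|\tilde g\Theta U\|$. Hence
$$\int\tilde g^2|U|^3\lesssim N^{-2}\|U\|\big(N^4\|\tilde gU\|^2+\|\tilde g\Theta U\|^2\big).$$
So this term is $O(N^{-2}\EE_W(U))$ and is absorbed by the left side of (\ref{virial}).

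In the second term, $w$ and $U$ enter only through pieces of comparable frequencies $N'\ge M/8$, and $N'\sim M$ unless $W=1$. On such pieces $\iota_{N'}^{-1}\PP$ is an average of translations at scale $1/N'$. Move $\px$ onto $WU$, expand the commutator as above, and attach $W$ or $W'$ to the translate $\tilde v$ of $v$. Since $W\px\tilde v=\px(W\tilde v)-W'\tilde v$, the bound (\ref{key}) applies with $\DD=\px$ and $\DD=N'^{-4}$. The total is $O(M^{-2+}J)$.

In the third term write $U=\PP w+v$. The part with $W\PP w$ is $O(M^{-2+}J)$ by Step 1. Against $\px(Wv)$, the bracket may be replaced by $(w-\PP w)(w+\PP w)$, and both factors then have comparable frequencies of size at least $M/2$. By (\ref{key}) and (\ref{ih}), and because $\epsilon\ll\delta$, this part is
$$\lesssim J\sum_{N'\gtrsim M}M^{1/2}N'^{-5/2+}\sum_\theta A_{N',\theta}^2\lesssim M^{-2+}J .$$

For $\PP=P_{\le M}$ we conclude that $\EE_W(U)\lesssim\epsilon_0^2+M^{-1/9+}$, which gives the first half of (\ref{ind}). For $\PP=\II$ we conclude that $\|\II u\|^2$ changes by $O(M^{-1/9+})$, which is the assertion of the theorem.

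\head{Step 5 -- The Bourgain norm} In view of (\ref{beta}), the induction closes once we show
\begin{equation}\label{Xb}
\sum_{N\ge M}\sum_\theta\iota_N^2\|u_{N,\theta}\|_{X([0,T])}^2\lesssim M^{-1/50+}J .
\end{equation}
Let $z=u_{N,\theta}$, and let $\tau_1$ be the largest scale not exceeding $M^{20/3}$. Telescope the piecewise free approximations $\sum_I1_IE_Iz$ from scale $\tau_1$ down to $\tau_0$, and use (\ref{cut}). This gives
$$\|z\|_{X([0,T])}^2\lesssim\tau_1^{-1}\|z\|_{L^2([0,T])}^2+\log M\Big(\sum_{\tau_0<\tau\le\tau_1}\sum_I\tau^{-1}\|z-E_Iz\|_{L^2(I)}^2+\sum_{|I|=\tau_0}[z]_I^2\Big).$$
The first term contributes $O(T/\tau_1)=O(M^{11/6})$ to (\ref{Xb}).

At scale $\tau$, define the bad cells by $\mu=M^{3/4-1/100}\tau^{-1/4}$. Then $\mu^{-2}\le M^{-1/50}J$, and there are no bad cells at scale $\tau_0$. Write $z=bz+(1-b)z$, and use (\ref{duh}), Proposition \ref{loc}(iii) and (\ref{bv}). The sum over $I$ at scale $\tau$ is then
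$$\lesssim\mu^{-2}\beta_{N,\theta}^2+\sum_I\|(1-b)\LL z\|_{Y(I)}^2 .$$
The first term is acceptable. In $\LL z$, the terms $w^2$ and $\FF$ contribute $O(1)$ to (\ref{Xb}), by (\ref{force}) and (\ref{cut}). So do the terms $v\,u_{N',\theta'}$ with $d>N^{9/2}$, by Proposition \ref{tri}(b) on $[0,T]$.

It remains to consider $P_{N,\theta}\px(vz')$, where $z'=u_{N',\theta'}$, $N'\sim N$ and $d\le N^{9/2}$. The operator $N^{-1}P_{N,\theta}\px$ is an average of translations, which are harmless as in Step 2. By duality we must estimate $N\int_I\int(1-b)\varphi\,v\,z'$, where $\varphi$ is fast and $\|\varphi\|_{X(I)}\le1$.

For a cell of either frame, put $F_k=M^{-3/4}\tau^{1/4}m_{I,k}$. In a good cell $F_k\le M^{-1/100}$. Sum (\ref{gam}) over $K$, using (\ref{one}); the two entries of the minimum agree at $K=N^{-3/2}\tau^{-1/2}$. We find that, for fast functions $z_1,z_2$ of the two frames,
$$N\Big|\int_I\int z_1z_2\,g_k^6v\Big|\lesssim M^{0+}d^{-2}(F_k+F_k^2)\|z_1\|_{X(I)}\|z_2\|_{X(I)} .$$
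Here the losses $(Nd)^{0+}$ have been absorbed by $(M/N)^{3/4}$, and a further factor $d^{-\epsilon}$ can be gained in the same way.

Let $b'$ be the cut-off to the bad cells of $(N',\theta')$, and split $z'=b'z'+(1-b')z'$. For the first part, expand $1-b$ over the good cells of $(N,\theta)$. For the second, expand $1-b'$ over the good cells of $(N',\theta')$. By Proposition \ref{loc}(ii),(iii), the integral is
$$\lesssim M^{0+}d^{-1-\epsilon}\Big(M^{-1/50}\|b'z'\|_{X(I)}^2+\sum_{k\text{ good}}F_k^2\|g_kz'\|_{X(I)}^2\Big)^{1/2},$$
where the last sum refers to the frame $(N',\theta')$. By (\ref{bad}), (\ref{bv}) and Proposition \ref{loc}(iii), the sum over $I$ of the bracket is
$$\lesssim\big(M^{-1/50+}J+M^{-3/2}\tau^{1/2}\big)A_{N',\theta'}^2\lesssim M^{-1/50+}JA_{N',\theta'}^2 .$$
Schur's test and (\ref{ih}) give (\ref{Xb}). This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{main}}

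The symmetry $(t,x)\mapsto(-t,-x)$ allows us to consider $t\ge0$ only.

\head{Local well-posedness} Put $\ell=S(t)\phi$ and $u=\ell+\varrho$. The integral equation reads
$$\varrho=-\tfrac12Z(\phi,\phi)-\tfrac12\int_0^tS(t-t')\px\big((2\ell+\varrho)\varrho\big)\,dt'.$$
Suppose $\|\phi\|_{H^{-5/4}}$ is small. By Theorem \ref{iter}(i), (\ref{smooth}) and (\ref{duh}), the right side is a contraction on a ball of $X^{-1}([0,1])$. The fixed point lies in $C([0,1];H^{-1})$, depends smoothly on $\phi$, and satisfies
\begin{equation}\label{exp}
\varrho=-\tfrac12Z(\phi,\phi)+O(\|\phi\|^3_{H^{-5/4}}).
\end{equation}
The $X$ norm of $1_{[0,h]}u$ is continuous in $h$ and vanishes at $h=0$. So (\ref{smooth}) gives uniqueness without any smallness assumption. Since $\varrho(t)\in H^{-1}$, the solution can be restarted at any time.

Rescaling multiplies the $H^{-5/4}$ norm by at most $\rho^{-3/4}$. Thus general data have a lifespan $\gtrsim(1+\|\phi\|_{H^{-5/4}})^{-20/3}$. Iterating, we see that on any interval of existence $[0,T']$,
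\begin{equation}\label{poly}
\|u-\ell\|_{X^{-1}([0,T'])}\lesssim\Big(1+T'+\sup_{[0,T']}\|u\|_{H^{-5/4}}\Big)^C ,
\end{equation}
with an exponent $C$ that does not depend on $\epsilon$.

Higher regularity persists. A Littlewood-Paley decomposition in $y$ turns each of our bilinear bounds into one where $\langle\partial_y\rangle^{s_2}$ acts on the output and on just one of the inputs. So the construction works in $H^{-5/4,s_2}$, with a lifespan that depends only on $\|\phi\|_{H^{-5/4}}$, with (\ref{exp}) valid for the extra weight, and with $\varrho\in C_tH^{-1,s_2}$. This covers $-5/4\le s_1\le-1$. For $s_1>-1$, Theorem \ref{bil} gives
$$\|\px(uv)\|_{Y^{s_1}}\lesssim\|u\|_{X^{s_1}}\|v\|_{X^{-1}}+\|u\|_{X^{-1}}\|v\|_{X^{s_1}}.$$
So the lifespan in $H^{s_1}$ is governed by the $H^{-1}$ norm, and the lifespan in $H^{s_1,s_2}$ by the $H^{s_1}$ norm. Part (i) therefore reduces to the bound for $\|u(t)\|_{H^{-5/4}}$.

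\head{Global well-posedness} Fix $T_0\ge1$ and put $B=2+T_0+\|\phi\|_{H^{-5/4}}$. Let $M$ be a dyadic number comparable to a large constant times $B^{1000}$. Put
$$\rho=M^{1.69},\qquad N_*=M^{C_1},\qquad\delta=1/(100C_1),$$
where $C_1$ is an absolute constant chosen below. Define
$$\ell_1=S(t)(\phi-P_{\le N_*}\phi),\qquad Z=-\tfrac12Z(\phi-P_{\le N_*}\phi,\ \phi+P_{\le N_*}\phi),\qquad r=u-\ell_1-Z .$$
Then $r\in C_tH^{-1}\cap X^{-1}$ and $r(0)=P_{\le N_*}\phi$. A direct computation gives
$$\LL r+r\px r=\FF:=-\px\big((u-\ell-Z)\ell_1\big)-\tfrac12\px\big(Z(2u-Z)\big).$$
The rescaled function $r^\rho$ solves such an equation with coefficient $\rho^{-2}|\alpha|\le M^{-3}$ and a forcing term $\FF_\rho$. Moreover $\rho^5T_0\le M^{17/2}$, and
$$\|\II r^\rho(0)\|\lesssim\rho^{-2}(\rho M)^{5/4}N_*^{\delta}B\le M^{-1/200}.$$

Fix $\epsilon_1\ll\epsilon_0$. Suppose that $r^\rho$ exists and satisfies $\|\II r^\rho(t)\|\le\epsilon_1$ on $[0,T]$, where $T\le\rho^5T_0$. Then $\|r\|_{H^{-5/4}}\lesssim\rho^2$, and Theorem \ref{iter}(i) gives $\|u\|_{H^{-5/4}}\lesssim M^4$ on $[0,\rho^{-5}T]$. Use (\ref{poly}), the gain in (\ref{smooth}) for the first term of $\FF$, and Theorem \ref{iter}(ii) for the second. After rescaling we obtain
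$$\|\II\FF_\rho\|_{Y(I)}\lesssim M^CN_*^{-1/5000}\qquad(I\subset[0,T],\ |I|\le2),$$
where $C$ does not depend on $C_1$, $\delta$ or $\epsilon$. Choose $C_1$ so that the right side is at most $M^{-21}$. This fixes $\delta$, and then $\epsilon$.

For $I=[t_0,t_1]\subset[0,T]$ with $1\le|I|\le2$, the continuous function $y(h)=\|1_{[t_0,t_0+h]}\II r^\rho\|_{X(I)}$ vanishes at $0$. By (\ref{duh}) and (\ref{Ibil}) it satisfies $y\lesssim\epsilon_1+y^2$. Hence $y\lesssim\epsilon_1$, and (\ref{hyp}) holds. If $T\ge1$, Theorem \ref{long} gives
$$\|\II r^\rho(T)\|^2\le\|\II r^\rho(0)\|^2+M^{-1/10}\le\epsilon_1^2/4 .$$
If $T<1$, the same continuity argument gives $\|\II r^\rho(T)\|\le\|\II r^\rho(0)\|+C(\epsilon_1^2+M^{-21})\le\epsilon_1/2$ directly.

By continuity and the local theory, the bound $\|\II r^\rho\|\le\epsilon_1$ therefore persists up to time $\rho^5T_0$. So $u$ exists on $[0,T_0]$, and $\|u\|_{H^{-5/4}}\lesssim M^4\lesssim B^{4000}$ there. This proves (i).

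\head{Ill-posedness} For large $N$, let $q$ be as in (\ref{res}) with $(\xi_1,\xi_2,\xi_3)=(N,1-N,-1)$. Put
$$\lambda_*=(1-N)\sqrt q,\qquad\zeta_1=(N,0),\qquad\zeta_2=(1-N,\lambda_*),\qquad\zeta_3=-\zeta_1-\zeta_2 .$$
Then $p=\sqrt q$, so $\Omega=0$, and $\lambda_3=\lambda_*\sim-N^2$. After the Galilean change with $\theta=\lambda_*$, we have $\partial_\xi\omega=O(N^3)$ and $\partial_\eta\omega=O(N^2)$ near all three points. Let
$$\Pi=\{|\xi|\le cN^{-3},\ |\eta-\lambda_*\xi|\le cN^{-2}\},\qquad|\Pi|\sim N^{-5}.$$
If $c$ is small, then $|\Omega|\le1$ for inputs in $\zeta_1+\Pi$ and $\zeta_2+\Pi$. For a small fixed $a>0$, define real smooth data by
$$\hat\phi_N=aN^{15/4}\big(1_{\pm(\zeta_1+\Pi)}+N^{-2s_2}1_{\pm(\zeta_2+\Pi)}\big).$$
Then $\|\phi_N\|_{H^{-5/4,s_2}}\sim a$, while $\|\phi_N\|_{H^{s_1,s_2}}\sim aN^{s_1+5/4}\to0$ for $s_1<-5/4$.

On $\zeta_1+\zeta_2+\Pi$, where $|\xi|\sim1$ and $|\eta|\sim N^2$, only this one interaction contributes to $Z(\phi_N,\phi_N)$. For it, ${\rm Re}\int_0^1e^{-it\Omega}dt\ge1/2$. Hence on this set
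$$|\widehat{Z(\phi_N,\phi_N)}(1)|\gtrsim a^2N^{15/2-2s_2}|\Pi|,$$
and so this part of $Z(\phi_N,\phi_N)(1)$ has $H^{s_1,s_2}$ norm $\gtrsim a^2$. The free wave vanishes there. By (\ref{exp}) with the weight $\langle\eta\rangle^{s_2}$, the remaining terms are $O(a^3)$. Thus $\|u_N(1)\|_{H^{s_1,s_2}}\gtrsim a^2$ for all large $N$. This proves (ii) for $|\alpha|\le1$, and scaling gives the general case.\hfill$\rule{1.2ex}{1.4ex}$

\begin{thebibliography}{99}\small
\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, A convolution estimate for two-dimensional hypersurfaces, Rev. Mat. Iberoam. 26 (2010), 707--728.
\bibitem{BT} I. Bejenaru and T. Tao, Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation, J. Funct. Anal. 233 (2006), 228--259.
\bibitem{BS} M. Ben-Artzi and J.-C. Saut, Uniform decay estimates for a class of oscillatory integrals and applications, Differential Integral Equations 12 (1999), 137--145.
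\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, A non-linear generalisation of the Loomis-Whitney inequality and applications, Math. Res. Lett. 12 (2005), 443--457.
\bibitem{CLM} W. Chen, J. Li and C. Miao, On the low regularity of the fifth order Kadomtsev-Petviashvili I equation, arXiv:0709.0103.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$, J. Amer. Math. Soc. 16 (2003), 705--749.
\bibitem{Do} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$, arXiv:1006.1375.
\bibitem{GHF} B. Guo, Z. Huo and S. Fang, Low regularity for the fifth order Kadomtsev-Petviashvili-I type equation, J. Differential Equations 263 (2017), 5696--5726.
\bibitem{IT} M. Ifrim and D. Tataru, Global solutions for 1D cubic defocusing dispersive equations: Part I, arXiv:2205.12212.
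\bibitem{IKT} A. D. Ionescu, C. E. Kenig and D. Tataru, Global well-posedness of the KP-I initial-value problem in the energy space, Invent. Math. 173 (2008), 265--304.
\bibitem{ILM} P. Isaza, J. L\'opez and J. Mej\'ia, Cauchy problem for the fifth order Kadomtsev-Petviashvili (KPII) equation, Commun. Pure Appl. Anal. 5 (2006), 887--905.
\bibitem{KSS} S. Kinoshita, A. Sanwal and R. Schippa, Improved well-posedness for quasilinear and sharp local well-posedness for semilinear KP-I equations, arXiv:2408.16348.
\bibitem{KS} S. Kinoshita and R. Schippa, Loomis-Whitney-type inequalities and low regularity well-posedness of the periodic Zakharov-Kuznetsov equation, J. Funct. Anal. 280 (2021), 108904.
\bibitem{LX} J. Li and J. Xiao, Well-posedness of the fifth order Kadomtsev-Petviashvili I equation in anisotropic Sobolev spaces with nonnegative indices, J. Math. Pures Appl. 90 (2008), 338--352.
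\bibitem{LYZ} Y. Li, W. Yan and Y. Zhang, Global well-posedness of the Cauchy problem for a fifth-order KP-I equation in anisotropic Sobolev spaces, arXiv:1712.09334.
\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.
\bibitem{SS} A. Sanwal and R. Schippa, Low regularity well-posedness for KP-I equations: the dispersion-generalized case, Nonlinearity 36 (2023), 4342--4383.
\bibitem{ST} J.-C. Saut and N. Tzvetkov, The Cauchy problem for the fifth order KP equations, J. Math. Pures Appl. 79 (2000), 307--338.
\bibitem{YLHD} W. Yan, Y. Li, J. Huang and J. Duan, The Cauchy problem for two dimensional generalized Kadomtsev-Petviashvili-I equation in anisotropic Sobolev spaces, arXiv:1709.01983.
\end{thebibliography}
\end{document}
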